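# Strict duals for Gray categories by sliding across folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett, Meusburger and Schaumann proved that every spatial Gray category with duals is equivalent to one whose two duality functors are strict commuting involutions. We give a short proof from the axioms. A 2-cell is replaced by a triple consisting of the 2-cell, a mate, and an isomorphism that slides the mate across a fold. These triples compose strictly, and the duality $\#$ exchanges their first two entries. On triples, the relations $\#\#=1$ and ${*}\#{*}\#=1$ always hold, and ${*}{*}=1$ holds exactly when the original Gray category is spatial.

## 1. Introduction

A Gray category with duals has two duality operations, which model half-turns of a cube. The adjoint $*$ reverses 2-cells and 3-cells, and the mate $\#$ reverses 1-cells and 2-cells. The duals are *strict* [BMS, Definition 5.1] if they extend to strict functors satisfying
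$$
{*}{*}=1,\qquad \#\#=1,\qquad {*}\#{*}\#=1,\qquad \#\epsilon_\mu=\epsilon_{(\#\mu)^*},
$$
where $\epsilon_\mu$ is the unit of the adjunction between $\mu$ and $\mu^*$. Section 2 recalls the definitions.

We prove the following theorem of Barrett, Meusburger and Schaumann.

**Theorem A.** *Let $\mathcal G$ be a Gray category with duals.*

1. *The operation $*$ is a strict functor with ${*}{*}=1$, and $\#$ extends to a functor. There are natural isomorphisms $\#\#\cong1$ and ${*}\#{*}\#\cong1$.*
2. *If $\mathcal G$ is spatial, there are a Gray category $\mathcal N$ with strict duals, functors $e:\mathcal N\to\mathcal G$ and $f:\mathcal G\to\mathcal N$, and a natural isomorphism $\iota:fe\to1$, such that*
$$ef=1,\qquad e\iota=1,\qquad \iota f=1,\qquad {*}f=f{*}.$$
*There are also natural isomorphisms ${*}e\cong e{*}$, $\#e\cong e\#$ and $\#f\cong f\#$.*

Part 2 is the strictification theorem [BMS, Theorems 5.2 and 5.3], with all its compatibility clauses. The modification $\iota f\Rightarrow1$ required there can be taken to be the identity. Part 1 is the main result of [BMS, §4], in the form stated in the introduction of that paper. We do not need their closed formulas for its two isomorphisms, and we do not treat their separate results on isotopy of diagrams.

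### Previous work

To my knowledge, the proof in [BMS] is the only one available. It is the construction invoked in the recent paper [GMW, Remark 4.42]. It first writes down constraint cells for $\#$ and the two natural isomorphisms, and verifies about fifteen coherence identities by three-dimensional diagrams. It then forms strings of signed 1-cells and 2-cells and transports every operation along comparison cells. A second series of diagram chases and inductions establishes strictness.

One dimension lower, pivotal categories are strictified in [BW] and [NS, Theorem 2.2]. Shulman [S1] strictifies a duality involution on a bicategory, taking its coherence as a hypothesis. For general monoidal 2-categories, Décoppet [D] constructs the underlying dual 2-functor and identifies large composites of tensorators as the obstacle to proving it monoidal.

### What is new

We construct the strict model first, directly from the axioms. The coherence of the weak functor $\#$ and of its natural isomorphisms then follows by unique lifting, so none of those coherence identities has to be checked. The proof uses no three-dimensional diagrams or isotopy theorem, and its cells are not formal strings. Only definitions are taken from [BMS].

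The construction also gives a sharper statement. Call a strict functor a *cover* if it is the identity on objects and 1-cells, surjective on 2-cells, and bijective on the 3-cells with any given source and target.

**Theorem B.** *Every Gray category with duals $\mathcal G$ has an explicit cover $p:\mathcal M\to\mathcal G$, where $\mathcal M$ carries strict functors $*$ and $\#$ satisfying $\#\#=1$ and ${*}\#{*}\#=1$. The relation ${*}{*}=1$ holds on $\mathcal M$ if and only if $\mathcal G$ is spatial. In that case $\mathcal M$ is a Gray category with strict duals, and $p$ strictly preserves $*$, $\epsilon$, duals of 1-cells, folds and triangulators.*

Several ingredients have precedents.

- Carrying chosen duals and mates as data is used by Pstrągowski [P] and Johnson-Freyd–Reutter [JR].
- Our triples have the form of morphisms in a 2-Chu construction [S2].
- The cell that slides a 2-cell across a fold appears in [BMS, §4.4], where it interprets coherence data already constructed.
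- Section 3 adapts the partially commuting words of Cartier and Foata [CF].
- Section 7 uses a standard doubling construction for categories with duality; compare [WW].

## 2. Definitions

### Gray categories

A Gray category has objects and, for each pair of objects, a strict 2-category of 1-cells $F$, 2-cells $\mu:F\Rightarrow G$ and 3-cells $\phi:\mu\to\nu$. The two compositions in these 2-categories are written $\circ$ and $\cdot$. The 1-cells form a category and act on both sides, associatively and unitally, by strict 2-functors. This action is called *whiskering* and is written by juxtaposition.

For $\mu:F\Rightarrow G$ and $\nu:H\Rightarrow K$ with $FH$ defined, there is an invertible *tensorator*
$$\sigma_{\mu,\nu}:\ \mu K\circ F\nu\longrightarrow G\nu\circ\mu H .$$
Its source is denoted $\mu\Box\nu$. In each variable, $\sigma$ is natural, sends identities to identities, and sends a $\circ$-composite to the composite of the two tensorators. Moreover
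$$\sigma_{E\mu,\nu}=E\sigma_{\mu,\nu},\qquad \sigma_{\mu E,\nu}=\sigma_{\mu,E\nu},\qquad \sigma_{\mu,\nu E}=\sigma_{\mu,\nu}E.$$

In a formula for a 3-cell, a 2-cell stands for its identity. We write $\mathcal G(F,G)$ for the category of 2-cells $F\Rightarrow G$.

Our *functors* preserve composition of 1-cells and $\cdot$ strictly. They preserve identity 2-cells, $\circ$ and $\Box$ up to natural invertible constraint 3-cells [BMS, Definition A.7]. Our *natural isomorphisms* have identity 1-cell and 2-cell components, so they are natural families of invertible 3-cells commuting with the constraints. The coherence axioms for both notions are equations between 3-cells.

A *strict* functor preserves identities, compositions, whiskering and tensorators. For $*$, which reverses $\circ$ and $\cdot$, the last condition reads $\sigma_{\mu,\nu}^*=\sigma_{\mu^*,\nu^*}$. For $\#$, which reverses juxtaposition and $\circ$, it reads $\#\sigma_{\mu,\nu}=\sigma_{\#\nu,\#\mu}$.

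### Duals

A *Gray category with duals* [BMS, Definition 3.10] has the following structure.

Each hom 2-category has a strict involution $*$ that fixes 1-cells and reverses $\circ$ and $\cdot$. There are 3-cells $\epsilon_\mu:1\to\mu\circ\mu^*$. Put $\mathrm{ev}_\mu=(\epsilon_{\mu^*})^*:\mu^*\circ\mu\to1$. The axioms are
$$(\phi\circ\mu^*)\cdot\epsilon_\mu=(\nu\circ\phi^*)\cdot\epsilon_\nu\qquad(\phi:\mu\to\nu),\tag{1}$$
$$(\mu\circ\mathrm{ev}_\mu)\cdot(\epsilon_\mu\circ\mu)=1,\tag{2}$$
$$\epsilon_{\nu\circ\mu}=(\nu\circ\epsilon_\mu\circ\nu^*)\cdot\epsilon_\nu,\qquad (H\mu K)^*=H\mu^*K,\qquad \epsilon_{H\mu K}=H\epsilon_\mu K.\tag{3}$$

There is an involution $F\mapsto\bar F=F^\#$ on 1-cells that reverses composition and fixes identities, and there are *folds* $\eta_F:1\Rightarrow F\bar F$. We use the *cap* and the *cup*
$$c_F=\eta_F^*:F\bar F\Rightarrow1,\qquad u_F=\eta_{\bar F}=c_{\bar F}^*:1\Rightarrow\bar FF.$$
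They satisfy
$$c_1=1,\qquad c_{FK}=c_F\circ Fc_K\bar F.\tag{4}$$

The two zigzags are
$$Z_F=c_FF\circ Fu_F,\qquad S_F=Z_{\bar F}^*=\bar Fc_F\circ u_F\bar F.$$
There are invertible *triangulators* $T_F:Z_F\to1_F$. Put $U_F=(T_{\bar F}^*)^{-1}:S_F\to1_{\bar F}$. The remaining axioms are multiplicativity and the swallowtail equation:
$$T_1=1,\qquad T_{FK}=(T_FK\circ FT_K)\cdot(c_FFK\circ F\sigma_{c_K,u_F}K\circ FKu_K),\tag{5}$$
$$(c_F\circ T_F\bar F)\cdot(\sigma_{c_F,c_F}\circ Fu_F\bar F)=c_F\circ FU_F.\tag{6}$$

### Mates and the spatial condition

For 1-cells $A,B$, define functors $L_F:\mathcal G(A,\bar FB)\rightleftarrows\mathcal G(FA,B):R_F$ by
$$L_F\beta=c_FB\circ F\beta,\qquad R_F\alpha=\bar F\alpha\circ u_FA.$$
For $\alpha:FA\Rightarrow B$ and $\beta:A'\Rightarrow A$ there are natural isomorphisms
$$\tau_\alpha=(\alpha\circ T_FA)\cdot(\sigma_{c_F,\alpha}\circ Fu_FA):\ L_FR_F\alpha\to\alpha,$$
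$$s_{\alpha,\beta}=\bar F\alpha\circ\sigma_{u_F,\beta}:\ R_F\alpha\circ\beta\to R_F(\alpha\circ F\beta).$$

For $\mu:F\Rightarrow G$, put
$$\hat\mu=c_G\circ\mu\bar G,\qquad \#\mu=R_F\hat\mu:\bar G\Rightarrow\bar F.$$
The same formulas define $\hat\phi$ and $\#\phi$ for 3-cells. Set $\Phi_F=U_F^{-1}:1\to\#1_F$. For $\nu:G\Rightarrow H$, set
$$\Phi_{\mu,\nu}=R_Fh\cdot s_{\hat\mu,\#\nu}:\ \#\mu\circ\#\nu\to\#(\nu\circ\mu),\qquad h=(\tau_{\hat\nu}\circ\mu\bar H)\cdot(c_G\circ\sigma_{\mu,\#\nu}).$$

Finally, for $\nu:F\Rightarrow G$, put $\gamma=(\#(\nu^*))^*$ and
$$k_\nu=\Phi_G^{-1}\cdot\#(\epsilon_\nu^*)\cdot\Phi_{\nu^*,\nu},\qquad \Delta_\nu=(\gamma\circ k_\nu)\cdot(\epsilon_\gamma\circ\#\nu):\ \#\nu\to\gamma.\tag{7}$$
These are the formulas for $\Phi$ and $\Delta$ in [BMS, §§4.2–4.3], with the factors grouped. The Gray category is *spatial* if $\Delta_\nu=(\Delta_{\nu^*})^*$ for every $\nu$ [BMS, Definition 4.8].

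## 3. Bookkeeping for tensorators

A *state* is a composable string $(F_1,\dots,F_n)$ of 1-cells, with identities allowed. Its positions are called *tracks*. A *letter* $[\alpha]_{ij}$ changes the entries $F_i,\dots,F_j$ to $G_i,\dots,G_j$ by a 2-cell $\alpha:F_i\cdots F_j\Rightarrow G_i\cdots G_j$. Its *support* is the whole interval $\{i,\dots,j\}$. We write $[\alpha]_i$ when $i=j$.

A *word* is a sequence of letters applied from right to left. Its value is the $\circ$-composite of the whiskered 2-cells. Caps and cups have their legs on the end tracks of their support and identities elsewhere. For example, $c_{FK}=[c_F]_{14}[c_K]_{23}$, and $Z_F=[c_F]_{12}[u_F]_{23}$ passes through the states
$$(F,1,1),\qquad(F,\bar F,F),\qquad(1,1,F).$$

Adjacent letters with disjoint supports can be *swapped*. If $\alpha$ is on earlier tracks than $\beta$, the swap $[\alpha][\beta]\to[\beta][\alpha]$ is the whiskered tensorator. The reverse swap is its inverse. A *reordering* of a word is an ordering of its letters, regarded as distinct, in which letters with overlapping supports keep their order.

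By the axioms for $\sigma$, swaps are compatible with subdividing tracks, splitting a letter into a word within its support, and deleting identity letters. We do these things without comment. Naturality also gives the following rule.

> **Absorption.** Swapping $\alpha$ with another letter and then applying a 3-cell $\alpha\to1$ is the same as applying that 3-cell directly.

Let $v,v'$ be words between the same states, and suppose that the supports in each have the same interval $I$ as their union. Let $\theta:v\to v'$ be a 3-cell between their values on $I$. A *move* reorders a word so that $v$ is a consecutive subword and applies $\theta$ there.

**Lemma 1.**

(a) *Any two reorderings of a word are joined by swaps. All sequences of swaps joining them have the same composite, which we write $\cong$.*

(b) *Up to these isomorphisms, a move does not depend on the reordering used.*

(c) *Moves on disjoint consecutive subwords of one reordering commute.*

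*Proof.* (a) Fix the target ordering, and call a swap *descending* if it reduces the number of inversions relative to the target. Any other reordering has an adjacent inverted pair. The supports of this pair are disjoint, so descending swaps lead to the target.

We show by induction on the number of inversions that all descending sequences agree. Two different first swaps involve either four letters or three. In the first case they commute by the interchange law in the hom 2-category. In the second case the three letters are pairwise inverted, so their supports are pairwise disjoint. The two swaps then extend to the two descending halves of the hexagon of orderings of these letters. Naming the letters $\alpha,\beta,\gamma$ in track order, the hexagon commutes by naturality of $\sigma_{\alpha,-}$ at $\sigma_{\beta,\gamma}$. In both cases the induction hypothesis finishes the comparison.

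Every swap is descending or inverse to a descending swap, so arbitrary sequences agree as well.

(b) Regard $v$ as one letter with support $I$. A letter meeting $I$ overlaps some letter of $v$, so it lies on the same side of $v$ in every admissible reordering. By (a), two such reorderings are joined by swaps that keep $v$ intact. Each of these commutes with $\theta$, by naturality or by the interchange law.

(c) This is the interchange law. ∎

From now on, an arrow labelled by a move includes the necessary reorderings.

**Lemma 2.** *The cells $\epsilon_\mu$ and $\mathrm{ev}_\mu$ are the unit and counit of an adjunction, so (1) determines $\phi^*$. Moreover $\epsilon_1=1$, and $*$ is a strict functor.*

*Proof.* Put $d=(\mathrm{ev}_\mu\circ\mu^*)\cdot(\mu^*\circ\epsilon_\mu)$. By (1) and (2),
$$(d^*\circ\mu^*)\cdot\epsilon_\mu=(\mu\circ d)\cdot\epsilon_\mu=\epsilon_\mu.$$
Using (2) again gives $d^*=1$, which is the second triangle identity. The cell $\epsilon_1$ is idempotent by (3) and has a left inverse by (2), so it is the identity. Whiskering (1) and using (3) gives $(H\phi K)^*=H\phi^*K$.

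Apply the moves $\epsilon_\mu$ and $\epsilon_\nu$ to $[1]_1[1]_2$. By (3), the two possible orders give the units $\epsilon$ of the source and of the target of $\sigma_{\mu,\nu}$. The moves commute. Reordering both results to $[\nu]_2[\mu]_1[\nu^*]_2[\mu^*]_1$ gives equation (1) for $\phi=\sigma_{\mu,\nu}$, with $\sigma_{\mu^*,\nu^*}$ in place of $\phi^*$. Hence $\sigma_{\mu,\nu}^*=\sigma_{\mu^*,\nu^*}$. ∎

For an invertible 3-cell, write $\theta^\dagger=(\theta^*)^{-1}$. By Lemma 2, $\dagger$ reverses words and stars their letters. It takes swaps to swaps and moves to moves, and it preserves the order in which they are performed.

**Lemma 3.** *The functor $L_F$ is an equivalence, and*
$$\tau_{\alpha\circ F\beta}\cdot L_Fs_{\alpha,\beta}=\tau_\alpha\circ F\beta.\tag{8}$$

*Proof.* We have $\tau:L_FR_F\cong1$. A swap followed by $U_F$ gives a natural isomorphism $R_FL_F\beta\cong S_FB\circ\beta\to\beta$.

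Both sides of (8) reorder $[c_F]_{12}[\alpha]_{34}[u_F]_{23}[\beta]_4$ and apply $T_F$. They differ only by a swap of $Z_F$ with $\beta$, which is absorbed. ∎

## 4. The Gray category of slides

A *slide* $x:F\Rightarrow G$ is a triple $(\mu,\mu',a)$ consisting of 2-cells $\mu:F\Rightarrow G$ and $\mu':\bar G\Rightarrow\bar F$, and an invertible 3-cell
$$a=a_x:\quad L_F\mu'=[c_F]_{12}[\mu']_2\longrightarrow[c_G]_{12}[\mu]_1=\hat\mu.$$
A *3-cell* $x\to\tilde x$ between parallel slides is a pair $(\phi:\mu\to\tilde\mu,\ \phi':\mu'\to\tilde\mu')$ with
$$a_{\tilde x}\cdot L_F\phi'=\hat\phi\cdot a_x.\tag{9}$$

Let $\mathcal M$ have the objects and 1-cells of $\mathcal G$, slides as 2-cells, and these 3-cells. The identity slide is $(1,1,1)$.

For $y=(\nu,\nu',a_y):G\Rightarrow H$, the composite $y\circ x$ has first two entries $\nu\circ\mu$ and $\mu'\circ\nu'$. Its third entry is
$$[c_F]_{12}[\mu']_2[\nu']_2\xrightarrow{a_x}[c_G]_{12}[\mu]_1[\nu']_2\xrightarrow{a_y}[c_H]_{12}[\nu]_1[\mu]_1.$$
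The whiskered slide $HxK$ has first two entries $H\mu K$ and $\bar K\mu'\bar H$. Using (4), its third entry is
$$[c_H]_{16}[c_F]_{25}[c_K]_{34}[\mu']_5\xrightarrow{a_x}[c_H]_{16}[c_G]_{25}[c_K]_{34}[\mu]_2.$$
Operations on 3-cells are entrywise, with the same reversals in the second entry. Let $p$ and $q$ be the projections to the first and second entries, with $qF=\bar F$.

**Proposition 4.** *$\mathcal M$ is a Gray category with tensorator $\sigma_{x,y}=(\sigma_{\mu,\nu},\sigma_{\nu',\mu'})$. The projection $p$ is a cover, and $q$ is a strict functor reversing juxtaposition and $\circ$.*

*Proof.* By Lemma 1, composites of the same moves in the same order are equal. This gives the laws for slides:

- Both bracketings of $x_3\circ x_2\circ x_1$ apply $a_{x_1},a_{x_2},a_{x_3}$ in turn.
- Both $H(y\circ x)K$ and $HyK\circ HxK$ apply $a_x$ and then $a_y$ at the middle cap.
- Both $H'(HxK)K'$ and $(H'H)x(KK')$ apply $a_x$ at the middle one of five nested caps, by (4).

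The unit laws hold because $c_1=1$ and identity letters can be deleted.

Condition (9) is clearly preserved by $\cdot$. It is also preserved by whiskering and by $\circ$-composition with another slide. Indeed, the moves $\phi$ and $\phi'$ commute with reorderings and with the move belonging to the other slide.

Now let $x:F\Rightarrow G$ and $y:H\Rightarrow K$. The slides $xK\circ Fy$ and $Gy\circ xH$ apply $a_x$ and $a_y$, in the two possible orders, to reorderings of
$$[c_F]_{14}[\mu']_4\ \ [c_H]_{23}[\nu']_3.$$
These moves commute by Lemma 1(c). The sources of the two composites differ by the swap $\sigma_{\nu',\mu'}$, and their targets differ by $\sigma_{\mu,\nu}$. Thus $\sigma_{x,y}$ satisfies (9). The remaining Gray axioms are equations between 3-cells and hold entrywise. Both projections are strict by construction.

Since $L_F$ is fully faithful, (9) has exactly one solution $\phi'$ for each $\phi$. Finally, every 2-cell $\mu$ is the image of the slide
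$$m\mu=(\mu,\#\mu,\tau_{\hat\mu}).$$
So $p$ is a cover. ∎

**Lemma 5.** *Let $e$ be a cover of $\mathcal G$. Any choice of preimages $f\mu$ of the 2-cells extends uniquely to a functor $f$ with $ef=1$. There is a natural isomorphism $\iota:fe\to1$ with $e\iota=1$ and $\iota f=1$.*

*Proof.* Define $f\phi$ to be the unique lift of $\phi$. Define the constraints of $f$ and the components of $\iota$ to be the unique lifts of identities. Every required equation is between parallel 3-cells and becomes trivial after applying $e$. ∎

In particular $m$ is a functor, and hence so is $qm$.

**Lemma 6.** *The functor $qm$ agrees with $\#$ on cells. The unit and $\circ$-constraints of $m$ are $(1,\Phi_F)$ and $(1,\Phi_{\mu,\nu})$.*

*Proof.* Naturality of $\tau$ gives $m\phi=(\phi,\#\phi)$. By (9), a pair $(1,\phi):x\to m\mu$ is a 3-cell exactly when
$$\tau_{\hat\mu}\cdot L_F\phi=a_x.\tag{10}$$
For the identity slide and $\phi=\Phi_F$, this is (6). For $(1,\Phi_{\mu,\nu}):m\nu\circ m\mu\to m(\nu\circ\mu)$, naturality of $\tau$ and (8) turn the left side into $h\cdot(\tau_{\hat\mu}\circ F\#\nu)$. This is the third entry of $m\nu\circ m\mu$. ∎

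We therefore take $qm$ as the functor $\#$ on $\mathcal G$. The appendix checks that its $\Box$-constraint is also the one chosen in [BMS].

## 5. A strict reflection

We next construct the involution $J$ that will become ${*}\#$. The idea is that a slide across the cap determines a slide across the cup.

Let $x=(\mu,\mu',a):F\Rightarrow G$. A *cup slide* for $x$ is an invertible 3-cell
$$b:[\mu]_2[u_F]_{12}\longrightarrow[\mu']_1[u_G]_{12}.$$
Together, $b$ and $a$ carry $\mu$ along a zigzag:
$$z:\quad\mu\circ Z_F\cong[c_F]_{12}[\mu]_3[u_F]_{23}\xrightarrow{b}[c_F]_{12}[\mu']_2[u_G]_{23}\xrightarrow{a}[c_G]_{12}[\mu]_1[u_G]_{23}\cong Z_G\circ\mu.$$
Cancelling the zigzags gives an automorphism of $\mu$,
$$\zeta(a,b)=(T_G\circ\mu)\cdot z\cdot(\mu\circ T_F^{-1}).$$

**Lemma 7.**

(a) *There is a unique cup slide $b_x$ with $\zeta(a,b_x)=1$. It is natural with respect to 3-cells of $\mathcal M$.*

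(b) *We have $b_1=1$. The cell $b_{y\circ x}$ is the move $b_x$ followed by the move $b_y$. The cells $b_{xK}$ and $b_{Hx}$ are the move $b_x$ at the cup of $F$.*

(c) *The triple $Jx=(\mu'^*,\mu^*,b_x^\dagger)$ is a slide $\bar F\Rightarrow\bar G$, and $b_{Jx}=a^\dagger$.*

*Proof.* (a) We have $\zeta(a,b)=g_x\cdot L_Fb\cdot\tau_\mu^{-1}$, where $g_x$ is the move $a$ followed by $T_G$. The cell $g_x$ is invertible, and it is natural in $x$ by (9). The condition on $b$ is therefore $L_Fb=g_x^{-1}\cdot\tau_\mu$. Existence, uniqueness and naturality follow because $L_F$ is fully faithful.

(b) By uniqueness, it suffices to show that each proposed cup slide has $\zeta=1$. For identities this is immediate. Write $z_x$ for the cell $z$ formed from $a_x$ and $b_x$.

For $y\circ x$, the cell $z$ applies $b_x,b_y,a_x,a_y$ in turn. After the first move, the word can be reordered to
$$[c_F]_{12}[\mu']_2\ \ [\nu]_3[u_G]_{23}.$$
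So the middle two moves commute, and $z=(z_y\circ\mu)\cdot(\nu\circ z_x)$. Hence $\zeta=1$.

For whiskering, (5) says that $T_{FK}$ is the reordering
$$Z_{FK}=[c_F]_{14}[c_K]_{23}[u_F]_{45}[u_K]_{36}\cong[c_F]_{14}[u_F]_{45}[c_K]_{23}[u_K]_{36}=Z_FK\circ FZ_K$$
followed by $T_F$ and $T_K$. After this reordering, the cells $z$ for $xK$ and $Hx$ are respectively
$$(\mu\circ Z_F)K\circ FZ_K\xrightarrow{z_x}Z_GK\circ\mu K\circ FZ_K\cong Z_GK\circ GZ_K\circ\mu K,$$
$$H\mu\circ Z_HF\circ HZ_F\cong Z_HG\circ H(\mu\circ Z_F)\xrightarrow{z_x}Z_HG\circ H(Z_G\circ\mu).$$
The displayed swaps are absorbed by $T_K$ and $T_H$. Again $\zeta=1$.

(c) The cell $b_x^\dagger$ has the source and target required of a slide. Put $b=b_x$, and carry $\mu'$ along the other zigzag:
$$z':\quad S_F\circ\mu'=[c_F]_{23}[u_F]_{12}[\mu']_3\xrightarrow{a}[c_G]_{23}[\mu]_2[u_F]_{12}\xrightarrow{b}[\mu']_1[c_G]_{23}[u_G]_{12}=\mu'\circ S_G.$$
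Let $\zeta'=(\mu'\circ U_G)\cdot z'\cdot(U_F^{-1}\circ\mu')$. Applying $\dagger$ gives $\zeta'^\dagger=\zeta(b^\dagger,a^\dagger)$, so we must show that $\zeta'=1$.

Starting from the state $(F,1,1,\bar G)$, consider the three moves
$$
\begin{aligned}
{}[c_F]_{12}[c_F]_{34}[u_F]_{23}[\mu']_4
&\xrightarrow{a}[c_F]_{12}[c_G]_{34}[\mu]_3[u_F]_{23}\\
&\xrightarrow{b}[c_F]_{12}[c_G]_{34}[\mu']_2[u_G]_{23}\\
&\xrightarrow{a}[c_G]_{12}[c_G]_{34}[u_G]_{23}[\mu]_1.
\end{aligned}
$$
At either end, the three folds can be reduced to one cap, by $U$ on tracks 2–4 or by $T$ on tracks 1–3. The swallowtail equation (6) says that these reductions agree. We obtain a single 3-cell $L_F\mu'\to\hat\mu$, which we compute in both ways.

The first two moves are $z'$ on tracks 2–4, and the third is
$$[c_F]_{12}[\mu']_2[S_G]_{24}\xrightarrow{a}[c_G]_{12}[\mu]_1[S_G]_{24}\cong[c_G]_{12}[S_G]_{24}[\mu]_1.$$
Reducing by $U$ absorbs the swap and gives $a\cdot L_F\zeta'$.

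The last two moves are $z_x$ on tracks 1–3, and the first is
$$[c_F]_{34}[Z_F]_{13}[\mu']_4\cong[c_F]_{34}[\mu']_4[Z_F]_{13}\xrightarrow{a}[c_G]_{34}[\mu]_3[Z_F]_{13}.$$
Reducing by $T$ gives $a$, since $\zeta(a,b)=1$.

Thus $a\cdot L_F\zeta'=a$. As $a$ is invertible and $L_F$ is faithful, $\zeta'=1$. ∎

Set $JF=\bar F$ and $J(\phi,\phi')=(\phi'^*,\phi^*)$.

**Corollary 8.** *$J$ is a strict functor that reverses juxtaposition and $\cdot$, preserves $\circ$, and satisfies $JJ=1$.*

*Proof.* Applying $*$ to the naturality equation in Lemma 7(a) gives (9) for $J(\phi,\phi'):J\tilde x\to Jx$. Applying $\dagger$ to Lemma 7(b) gives
$$J1=1,\qquad J(y\circ x)=Jy\circ Jx,\qquad J(HxK)=\bar K(Jx)\bar H.$$
The equations on 3-cells, including $J\sigma_{x,y}=\sigma_{Jy,Jx}$, hold entrywise by Lemma 2. Lemma 7(c) gives $JJ=1$. ∎

## 6. Adjoints and the proof of Theorem B

**Lemma 9.** *For each slide $x=(\mu,\mu',a)$ there is a unique slide $x^*$ with first two entries $\mu^*,\mu'^*$ for which*
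$$\epsilon_x=(\epsilon_\mu,\epsilon_{\mu'^*}):1\to x\circ x^*$$
*is a 3-cell. It is also the unique slide with these entries for which*
$$\mathrm{ev}_x=(\mathrm{ev}_\mu,\mathrm{ev}_{\mu'^*}):x^*\circ x\to1$$
*is a 3-cell. With $(\phi,\phi')^*=(\phi^*,\phi'^*)$, this defines a strict functor $*$ on $\mathcal M$.*

*Proof.* Take the slide $y=m(\mu^*)$, with second entry $\lambda$. Lift $\epsilon_\mu$ and $\mathrm{ev}_\mu$ to
$$(\epsilon_\mu,n):1\to x\circ y,\qquad(\mathrm{ev}_\mu,k):y\circ x\to1.$$
These satisfy the triangle identities because $p$ is a cover. Hence $n:1\to\lambda\circ\mu'$ and $k:\mu'\circ\lambda\to1$ exhibit $\lambda$ as a right adjoint of $\mu'$. The cells $\epsilon_{\mu'^*}$ and $\mathrm{ev}_{\mu'^*}$ exhibit $\mu'^*$ as another right adjoint.

By (9) and Lemma 3, slides $\tilde y$ with first two entries $\mu^*,\mu'^*$ correspond bijectively to isomorphisms $\delta:\lambda\to\mu'^*$. The correspondence is the requirement that $(1,\delta):y\to\tilde y$ be a 3-cell. The two conditions in the lemma become
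$$(\delta\circ\mu')\cdot n=\epsilon_{\mu'^*},\qquad k=\mathrm{ev}_{\mu'^*}\cdot(\mu'\circ\delta).$$
By uniqueness of adjoints, each has the same unique solution,
$$\delta=(\mu'^*\circ k)\cdot(\epsilon_{\mu'^*}\circ\lambda).\tag{11}$$

A 3-cell $(\phi,\phi'):x\to\tilde x$ has a mate $\tilde x^*\to x^*$ under these adjunctions, characterised by the equation of the form (1). Its two entries are $\phi^*$ and $\phi'^*$, by (1) in $\mathcal G$ applied to $\phi$ and to $\phi'^*$. Thus $(\phi^*,\phi'^*)$ is a 3-cell.

For composable slides $x,y$, the 3-cells $(y\circ\epsilon_x\circ y^*)\cdot\epsilon_y$ and $H\epsilon_xK$ have, by (3), the entries required of $\epsilon_{y\circ x}$ and $\epsilon_{HxK}$. Uniqueness gives
$$(y\circ x)^*=x^*\circ y^*,\qquad(HxK)^*=Hx^*K.$$
Likewise $1^*=1$, since $\epsilon_1=1$. The equations on 3-cells hold entrywise. ∎

**Proof of Theorem B.**

*The two unconditional relations.* The slide $J(x^*)$ has first two entries $\mu',\mu$. Applying $J$ to $\epsilon_x$ gives a 3-cell
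$$(\mathrm{ev}_{\mu'},\mathrm{ev}_{\mu^*}):Jx\circ J(x^*)\to1.$$
The second characterisation in Lemma 9 therefore gives $(J(x^*))^*=Jx$. The same equation holds entrywise on 3-cells, so ${*}J{*}=J$.

Define $\#=J{*}$ on $\mathcal M$. This strict functor exchanges the first two entries of each slide and the two entries of each 3-cell. Since ${*}\#=J$,
$$\#\#=J({*}J{*})=JJ=1,\qquad {*}\#{*}\#=JJ=1.$$

*The spatial condition.* In the proof of Lemma 9, take $x=m(\nu^*)$, so that $y=m\nu$. By Lemma 6, the lift of $\mathrm{ev}_{\nu^*}=\epsilon_\nu^*$ is the composite
$$m\nu\circ m(\nu^*)\longrightarrow m(\nu\circ\nu^*)\longrightarrow m1\longrightarrow1,$$
whose second entry is $k_\nu$. Comparing (11) with (7) gives $\delta=\Delta_\nu$. This yields the first of the 3-cells
$$(1,\Delta_\nu):m\nu\to(m(\nu^*))^*,\qquad(1,(\Delta_{\nu^*})^*):(m\nu)^{**}\to(m(\nu^*))^*.$$
The second is obtained by replacing $\nu$ with $\nu^*$ in the first and applying $*$.

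Their targets agree, and both sources have first two entries $\nu,\#\nu$. By (9) and faithfulness of $L_F$, the third entries of the sources agree exactly when $\Delta_\nu=(\Delta_{\nu^*})^*$. So $\mathcal G$ is spatial if and only if $(m\nu)^{**}=m\nu$ for every $\nu$.

Suppose this holds. Any slide $x$ over $\nu$ admits a 3-cell $(1,\phi):x\to m\nu$. Applying ${*}{*}$ gives $(1,\phi):x^{**}\to m\nu$, and (10) forces $x^{**}=x$. This proves that ${*}{*}=1$ exactly when $\mathcal G$ is spatial.

*The duality structure.* Assume that $\mathcal G$ is spatial. Equations (1)–(3) hold in $\mathcal M$ because they hold after applying $p$. Also
$$\#\epsilon_x=(\epsilon_{\mu'^*},\epsilon_\mu)=\epsilon_{(\#x)^*}.$$

By (4), $L_{F\bar F}(c_F^*)=c_F\circ FZ_{\bar F}$. We can therefore lift the cap to the slide
$$\mathbf c_F=(c_F,\ c_F^*,\ c_F\circ FT_{\bar F}):F\bar F\Rightarrow1.$$
Clearly $\mathbf c_1=1$. We claim that $\mathbf c_F\circ F\mathbf c_K\bar F=\mathbf c_{FK}$. The first two entries agree by (4). By the definitions in Section 4, the third entry on the left is $c_F\circ F(-)$ applied to
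$$
\begin{aligned}
c_K\bar F\circ KZ_{\bar K\bar F}
&\xrightarrow{\ \sigma\ }c_K\bar F\circ K(Z_{\bar K}\bar F\circ\bar KZ_{\bar F})
\xrightarrow{T_{\bar K}}c_K\bar F\circ K\bar KZ_{\bar F}\\
&\xrightarrow{\ \sigma\ }Z_{\bar F}\circ c_K\bar F
\xrightarrow{T_{\bar F}}c_K\bar F.
\end{aligned}
$$
The first tensorator swaps $c_{\bar F}$ with $u_{\bar K}$. The second swaps $c_K$ with $Z_{\bar F}$ and is absorbed. By (5), what remains is $c_K\bar F\circ KT_{\bar K\bar F}$. This proves the claim.

Take $\mathbf c_F^*$ as the fold in $\mathcal M$, and take the unique lift of $T_F$ as the triangulator. We have just proved (4). Equations (5) and (6) hold because they hold after applying $p$. Thus $\mathcal M$ has strict duals, and $p$ preserves the stated structure by construction. ∎

## 7. Proof of Theorem A

*Part 1.* Lemmas 2 and 6 give the two functors. On $\mathcal G$ we have
$$\#=qm=p\,\#_{\mathcal M}\,m,\qquad {*}\#=pJm.$$
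Both $\#_{\mathcal M}$ and $J$ are involutions. Since $mp\cong1$ and $pm=1$ by Lemma 5, the squares of both displayed functors are naturally isomorphic to the identity.

*Part 2.* Theorem B already gives an equivalent Gray category with strict duals. To obtain the exact equation ${*}f=f{*}$ as well, we let each 2-cell carry a chosen adjoint.

Let $\mathcal N$ have the objects and 1-cells of $\mathcal M$. A 2-cell is a triple $X=(x,y,\delta)$, where $x,y$ are slides and $\delta:y\to x^*$ is invertible. A 3-cell $X\to\tilde X$ is a pair $(\theta:x\to\tilde x,\ \psi:\tilde y\to y)$ with
$$\delta\cdot\psi=\theta^*\cdot\tilde\delta.\tag{12}$$
Thus $\theta$ is arbitrary and determines $\psi$. Whisker entrywise, and set
$$X_2\circ X_1=(x_2\circ x_1,\ y_1\circ y_2,\ \delta_1\circ\delta_2),\qquad\sigma_{X_1,X_2}=(\sigma_{x_1,x_2},\sigma_{y_1,y_2}).$$
Compose 3-cells through their first entries. Since $*$ is strict on $\mathcal M$, this is a Gray category.

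Put
$$X^*=(y,x,\delta^*),\qquad(\theta,\psi)^*=(\psi,\theta),$$
and let $\#$ act entrywise. These are strict commuting involutions, because $*$ and $\#$ are so on $\mathcal M$.

Let $\epsilon_X$ have first entry $(x\circ\delta^{-1})\cdot\epsilon_x$. By (1) for $\delta$ and by (12), the first entries of $\epsilon_{X^*}$ and $\mathrm{ev}_X$ are
$$(\delta^{-1}\circ x)\cdot\epsilon_{x^*}\qquad\text{and}\qquad\mathrm{ev}_x\cdot(\delta\circ x).$$
After substituting these formulas and cancelling the $\delta$'s, equations (1)–(3) and $\#\epsilon_X=\epsilon_{(\#X)^*}$ become the same equations in $\mathcal M$.

The strict embedding $x\mapsto(x,x^*,1)$ commutes with $*$. It therefore carries the folds and triangulators of $\mathcal M$, with equations (4)–(6), into $\mathcal N$. So $\mathcal N$ has strict duals.

The functor $eX=px$ is a cover. Choose
$$f\mu=(m\mu,\ m(\mu^*),\ \delta_\mu),$$
where $\delta_\mu$ is the lift of $1_{\mu^*}$. Lemma 5 gives the functor $f$ and the isomorphism $\iota$, with $ef=1$, $e\iota=1$ and $\iota f=1$.

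Both $\delta_\mu^*$ and $\delta_{\mu^*}$ lift an identity, so $(f\mu)^*=f(\mu^*)$. By (12), $e$ commutes with $*$ on 3-cells between triples for which $p\delta$ is an identity. Such triples include all composites and whiskerings of the $f\mu$. Hence $e{*}f{*}=1$, constraints included. Uniqueness in Lemma 5 gives ${*}f{*}=f$, that is, ${*}f=f{*}$.

The cells $(p\delta)^{-1}:(eX)^*\to e(X^*)$ are natural by (12) and respect identities, composition and whiskering. They give ${*}e\cong e{*}$. Finally, $e\#f=p\#m$ is the functor $\#$ on $\mathcal G$, so $\iota$ gives
$$\#e=e\#fe\cong e\#,\qquad f\#=fe\#f\cong\#f.\qquad∎$$

## Appendix. The remaining constraint of $\#$

This check is needed only to identify $qm$ exactly with the functor written down in [BMS].

For $\mu:F\Rightarrow G$ and $\nu:H\Rightarrow K$, let $r:\hat\mu\circ F\hat\nu\bar G\to\widehat{\mu\Box\nu}$ be the swap of $\mu$ with $c_K$. By (4), $L_{FH}=L_FL_H$ and $R_{FH}=R_HR_F$. After commuting two disjoint swaps, the constraint in [BMS, §4.2] reads
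$$\kappa_{\mu,\nu}=R_H\bigl(R_Fr\cdot s_{\hat\mu,\hat\nu\bar G}\bigr)\cdot\sigma_{\#\nu,\#\mu}:\ \#\nu\Box\#\mu\to\#(\mu\Box\nu).$$

Indicate by a superscript the 1-cell used to form $\tau$. For $\alpha:FHA\Rightarrow B$ we have
$$\tau^{FH}_\alpha=\tau^F_\alpha\cdot L_F\tau^H_{R_F\alpha}.$$
Indeed, by (5) both sides reorder $[c_F]_{14}[c_H]_{23}[\alpha]_{57}[u_F]_{45}[u_H]_{36}$ and cancel its two zigzags. Naturality of $\tau$ and (8) now give
$$\tau^{FH}_{\widehat{\mu\Box\nu}}\cdot L_{FH}\kappa_{\mu,\nu}
=r\cdot(\tau_{\hat\mu}\circ F\hat\nu\bar G)\cdot L_F\bigl(\tau^H_{\#\mu\circ\hat\nu\bar G}\cdot L_H\sigma_{\#\nu,\#\mu}\bigr).$$
The last factor swaps $\#\mu$ past $\#\nu$ and $c_H$, and then applies $\tau_{\hat\nu}$. So the right side is the move $\tau_{\hat\nu}$ followed by the move $\tau_{\hat\mu}$, which is the third entry of $m\mu\Box m\nu$. By (10), the $\Box$-constraint of $m$ is $(1,\kappa_{\mu,\nu})$, as required.
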